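# Deforming nodal Kähler–Einstein del Pezzo surfaces by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spotti proved that a generic small partial smoothing of a nodal Kähler–Einstein del Pezzo surface with finite automorphism group is again Kähler–Einstein, with Gromov–Hausdorff convergence of the metrics. We give a short proof from classical tools. It uses no weighted spaces, no gluing scale, no rates of convergence and no analysis on bubbles. One barrier function controls the degenerating region. Genericity is not needed.

## 1. Introduction

Write $dd^c=i\partial\bar\partial$ and $\Delta_\omega=\operatorname{tr}_\omega dd^c$, and let $\|\cdot\|$ be the supremum norm. Kähler–Einstein (KE) means $\operatorname{Ric}\omega=\omega$. A node is the singularity $\mathbb C^2/\pm1$. On a nodal surface, metrics and smooth functions are meant in the orbifold sense.

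**Theorem.** *Let $(X_0,\omega_0)$ be a KE del Pezzo surface whose singularities are nodes and whose automorphism group is finite. Let $\pi:\mathcal X\to B$ be a proper flat holomorphic family over a ball $B\subset\mathbb C^d$, with central fibre $X_0$. Then for all small $t$ the fibre $X_t$ carries an orbifold KE metric $\hat\omega_t$. As $t\to0$, $(X_t,\hat\omega_t)$ converges to $(X_0,\omega_0)$ in the Gromov–Hausdorff sense, and smoothly away from the nodes.*

### Previous results

Spotti [Sp, Theorem 1.1] proved this for generic partial smoothings over a disc, meaning that each node that is smoothed is smoothed to first order in $t$. He glues in Eguchi–Hanson metrics at an optimised scale and estimates the error in four regions. He then inverts the linearised operator uniformly in weighted Hölder spaces, by a blow-up argument with three cases. Biquard and Rollin [BR] developed a gluing construction for constant scalar curvature metrics and T-singularities, also under a non-degeneracy hypothesis.

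More general results are known by much deeper methods. Odaka, Spotti and Sun [OSS] identified the compact moduli spaces of KE del Pezzo surfaces. Spotti, Sun and Yao [SSY] and Li, Wang and Xu [LWX] treated smoothable $\mathbb Q$-Fano varieties using Chen–Donaldson–Sun theory. Pan and Trusiani [PT] developed pluripotential theory in families. They obtain existence, and smooth convergence off the singular set, for families of klt Fano varieties whose central fibre is KE with discrete automorphism group.

### What is new

The contribution is the proof. It also removes genericity, as Spotti expected to be possible, but in view of the works above we claim no priority for that statement.

The main point is Proposition 3. Along Aubin's continuity path, a small potential $u$ is automatically bounded by a constant times the supremum of the Ricci potential, uniformly in $t$. The reason is the identity
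$$(\omega+dd^cu)^2-\omega^2=dd^cu\wedge\big(\omega+(\omega+dd^cu)\big).$$
Viewed as a linear operator applied to $u$, the right side has a barrier near each node, namely a local Kähler potential. This holds however large $dd^cu$ is there.

So we never need to make $dd^cu$ uniformly small near the nodes, which is what the weights, rates and genericity achieve in a gluing proof. For the same reason, we do not obtain the finer description of the bubbles that gluing provides.

Several ingredients are borrowed. The continuity path is Aubin's [A2]. The Chern–Lu inequality is applied to degenerating families as in [SSY]. The limiting eigenfunction in Proposition 3 also appears in the first of Spotti's three cases. The volume argument in Section 5 is of a standard kind; compare [RZ].

### Classical tools

Besides linear elliptic theory, we use five standard facts. Each is local or concerns a single compact Kähler orbifold surface.

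**(T1) Aubin–Yau** ([A1, Y]; for orbifolds, [F, §6]). For every smooth $f$, the equation $(\omega+dd^cu)^2=e^{f+u}\omega^2$ has a smooth solution with $\omega+dd^cu>0$. The maximum principle gives $\|u\|\le\|f\|$.

**(T2) Bochner** [T]. Let $\lambda_1(\omega)$ be the first positive eigenvalue of $-\Delta_\omega$. If $Y$ is the $(1,0)$-gradient of a corresponding eigenfunction, then
$$\int|\bar\partial Y|^2=\int\big(\lambda_1|Y|^2-\operatorname{Ric}(Y,\bar Y)\big).$$
Hence $\operatorname{Ric}\omega>\lambda\omega$ implies $\lambda_1(\omega)>\lambda$. Also $\lambda_1(\omega_0)>1$, because $X_0$ has no nonzero holomorphic vector field. Whenever $\lambda<\lambda_1(\omega)$, the operator $\Delta_\omega+\lambda:C^{2,\alpha}/\mathbb R\to C^\alpha/\mathbb R$ is invertible.

**(T3) Chern–Lu** [L]. Suppose $\operatorname{Ric}\omega\ge-\omega$. Let $\beta$ be the pull-back, under a holomorphic map, of a Kähler metric with bisectional curvature bounded above. Then $T=\operatorname{tr}_\omega\beta$ satisfies $\Delta_\omega\log T\ge-1-\kappa T$ where $T>0$. Here $\kappa\ge0$ depends only on the curvature bound.

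**(T4) Evans–Krylov and Schauder** [Bl]. Consider smooth plurisubharmonic solutions of $\det(\phi_{j\bar k})=e^{h-\lambda\phi}$ on a ball, with $|\lambda|\le1$ and $h$ bounded in $C^\infty$. Uniform bounds on $\phi$ and $dd^c\phi$ give uniform interior bounds on all derivatives of $\phi$.

**(T5) Myers and Bishop–Gromov** (for orbifolds, [Bo]). If $\operatorname{Ric}\omega=\omega$, every ball of radius $\rho\le1$ has volume at least $c_0\rho^4$ times the total volume. Here $c_0>0$ is an absolute constant.

## 2. Reference metrics

### The setting

We shrink $B$ whenever convenient. Near each node the family has the form
$$\{(z,t):z\in Q_{s(t)}\},\qquad Q_s=\{z\in\mathbb C^3:z_1^2+z_2^2+z_3^2=s\},$$
where $s(t)$ is holomorphic and $s(0)=0$ [KS]. The function $s$ depends on the node and may vanish identically.

Thus the fibres are connected nodal surfaces, and $K_{\mathcal X/B}$ is a line bundle, generated near a node by $\Omega=dz_1\wedge dz_2/z_3$. Since ampleness is open, some power $K_{\mathcal X/B}^{-k}$ embeds $\mathcal X$ in $\mathbb P^n\times B$. Let $\beta_t=\frac1k\omega_{FS}|_{X_t}$ be the curvature of the induced metric on $K_{X_t}^{-1}$.

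For small $r>0$, let $N_t^r\subset X_t$ be the union over the nodes of the *necks* $\{|z|<r\}$. Put $M_t^r=X_t\setminus N_t^r$.

Near the smooth locus of $X_0$, the map $\pi$ is a submersion, and small level sets of $|z|$ are transverse to its fibres. Choose a connection there that is tangent to these level sets. For fixed $r$ and small $t$, transport along rays in $B$ identifies $M_t^r$ with $M_0^r$, and the complex structures converge smoothly. Convergence *away from the nodes* means convergence on every $M_0^r$.

**Proposition 1.** *There is $r_0>0$ such that, for small $t$, there are Kähler metrics $\omega_t$ and smooth functions $f_t$ on $X_t$ with $\operatorname{Ric}\omega_t=\omega_t+dd^cf_t$ and the following properties.*

*(a) As $t\to0$, $\omega_t\to\omega_0$ and $f_t\to0$ smoothly away from the nodes. Moreover $\|f_t\|\to0$.*

*(b) On $N_t^{r_0}$ there is a smooth function $P$ with $0\le P\le2|z|$ and $dd^cP\ge\frac12\omega_t$.*

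*(c) $\omega_t=\beta_t+dd^c\phi_t$, with $\phi_t$ smooth and bounded independently of $t$.*

*Proof.* We extend the volume form $\omega_0^2$ to the nearby fibres and take its Ricci form.

**The model.** On $Q_s$ put
$$P=\sqrt{|z|^2+|s|},\qquad\eta=dd^cP.$$
For $s\ne0$ this is the Eguchi–Hanson metric. Since $|s|\le|z|^2$, we have $|z|\le P\le\sqrt2|z|$.

Let $x=|z|^2$ and $\omega_E=dd^cx|_{Q_s}$. The conormal of $Q_s$ is $\sum z_jdz_j$, so
$$\omega_E^2=2x\,\Omega\wedge\bar\Omega,\qquad|\partial x|^2_{\omega_E}=x-|s|^2/x.$$
The eigenvalues of $\eta$ relative to $\omega_E$ are therefore
$$\frac1{2P}\qquad\text{and}\qquad\frac1{2P}-\frac{x-|s|^2/x}{4P^3}=\frac P{4x}.$$
Hence, for every $s$,
$$\eta^2=\tfrac14\,\Omega\wedge\bar\Omega,\qquad\omega_E\le4|z|\,\eta.\tag{1}$$

**The central fibre.** An orbifold chart of $Q_0$ is
$$z=\tfrac1{\sqrt2}\big(\zeta_1^2-\zeta_2^2,\ i(\zeta_1^2+\zeta_2^2),\ 2\zeta_1\zeta_2\big),$$
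and in it $P=|z|=|\zeta|^2$. A linear change of $\zeta$ induces a linear change of $z$ that multiplies $\sum z_j^2$ by a nonzero constant. So we may choose the coordinates at the outset so that $\omega_0=\eta$ at $\zeta=0$.

Write $\omega_0^2=e^{-\psi}\eta^2$. Then $\psi$ is smooth and even in $\zeta$, with $\psi(0)=0$ and $dd^c\psi=\operatorname{Ric}\omega_0=\omega_0$. Taylor's formula gives
$$\psi=\operatorname{Re}\ell(z)+|z|+R,$$
where $\ell$ is complex linear and $R=O(|\zeta|^4)$ is smooth in $\zeta$.

Extend $R$ to a neighbourhood of $0$ in $\mathbb C^3$ as $\chi\cdot(R\circ\Pi)$, with $R(0)=0$. Here $\Pi$ is the cone over a tubular-neighbourhood retraction onto the link $Q_0\cap S^5$. The cut-off $\chi$ is dilation invariant, supported in the domain of $\Pi$, and equal to $1$ on $Q_0\setminus0$. By scaling, the Euclidean derivatives of the extension satisfy
$$|D^jR|\le C|z|^{2-j}\qquad(j=0,1,2,\ z\ne0).\tag{2}$$

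**The extension.** Near each node define a fibrewise volume form by
$$\mu=e^{-\Psi}\eta^2,\qquad\Psi=\operatorname{Re}\ell(z)+P+R.\tag{3}$$
Near each smooth point of $X_0$, extend $\omega_0^2$ using a holomorphic product chart. Combine these local extensions by a partition of unity on $\mathcal X$, keeping (3) on $\{|z|\le r_0\}$ for some $r_0>0$. This gives volume forms $\mu_t$ on $X_t$ with $\mu_0=\omega_0^2$.

Each $\mu_t$ is smooth. Indeed, if $s(t)\neq0$ the fibre avoids $z=0$, while if $s(t)=0$ then $\Psi$ restricts to $\psi$. Define
$$\omega_t=-dd^c\log\mu_t,\qquad f_t=\log(\mu_t/\omega_t^2).$$

Away from the nodes $\mu_t\to\omega_0^2$ smoothly, so $\omega_t\to\omega_0$ and $f_t\to0$ there. On $N_t^{r_0}$, (1) and (2) give $\omega_t=\eta+dd^cR$ and
$$(1-C|z|)\,\eta\le\omega_t\le(1+C|z|)\,\eta,$$
with $C$ independent of $t$. Decrease $r_0$ so that $Cr_0\le\frac12$. Then $\omega_t$ is Kähler for small $t$, it satisfies $\operatorname{Ric}\omega_t=\omega_t+dd^cf_t$, and (b) holds.

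On $N_t^{r_0}$ we also have
$$f_t=-\Psi-\log(\omega_t^2/\eta^2)=O(|z|),$$
uniformly in $t$. So $\limsup_{t\to0}\|f_t\|\le C'r$ for every small $r$, which proves (a).

Finally, by (1) and (3), $\mu$ defines a continuous Hermitian metric on $K_{\mathcal X/B}^{-1}$ with fibrewise curvature $\omega_t$. The logarithm of its ratio to the Fubini–Study metric is continuous on $\mathcal X$ and smooth on each fibre. This gives (c). ∎

## 3. Estimates along the continuity path

For $\lambda\in[-1,1]$, consider the following equation on $X_t$, for a smooth function $u$ and a constant $c$:
$$\omega_u^2=e^{f_t-\lambda u+c}\,\omega_t^2,\qquad\omega_u:=\omega_t+dd^cu>0.\tag{4}$$
Adding a constant to $u$ only changes $c$. We normalise $\min u=0$, so that $\|u\|=\operatorname{osc}u$.

Since $\int\omega_u^2=\int\omega_t^2$, the exponent in (4) vanishes somewhere. Hence
$$|c|\le\|f_t\|+\|u\|.\tag{5}$$
Taking Ricci forms in (4) gives
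$$\operatorname{Ric}\omega_u=\lambda\omega_u+(1-\lambda)\omega_t\ge-\omega_u.\tag{6}$$
In particular, a solution with $\lambda=1$ is a KE metric.

**Lemma 2.** *Consider a sequence of solutions of (4), with $\lambda$ allowed to vary.*

*(i) If $t$ is fixed and $\|u\|$ is bounded, a subsequence converges smoothly to a solution.*

*(ii) If $t\to0$ and $\|u\|\to0$, then $\omega_u\to\omega_0$ smoothly away from the nodes.*

*Proof.* Write $\omega_u=\beta+dd^c\varphi$. Take $(\beta,\varphi)=(\omega_t,u)$ in case (i), and $(\beta,\varphi)=(\beta_t,\phi_t+u)$ in case (ii). In both cases $\varphi$ is uniformly bounded. By (6), (T3) applies to $T=\operatorname{tr}_{\omega_u}\beta$ with a fixed $\kappa$.

We have $\Delta_{\omega_u}\varphi=2-T$. So at a maximum point of $Te^{-(\kappa+1)\varphi}$, working in an orbifold chart if necessary,
$$0\ge\Delta_{\omega_u}\big(\log T-(\kappa+1)\varphi\big)\ge T-2\kappa-3.$$
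Therefore $T$ is uniformly bounded, and $\omega_u\ge C^{-1}\beta$.

By (4) and (5), the ratio $\omega_u^2/\omega_t^2$ is bounded. Hence $\omega_u$ is uniformly equivalent to $\omega_t$ wherever $\beta$ is. This means on all of $X_t$ in case (i), and on each $M_t^r$ in case (ii).

In holomorphic charts on these regions, $-\log(e^{f_t}\omega_t^2)$ is a potential for $\omega_t$ that is bounded in $C^\infty$. Applying (T4) to its sum with $u$ bounds all derivatives of $u$. Both claims follow from Arzelà–Ascoli. ∎

**Proposition 3.** *There are $\varepsilon>0$ and $A\ge2$ such that every solution of (4) with $|t|<\varepsilon$ and $\|u\|\le\varepsilon$ satisfies*
$$\|u\|\le A\|f_t\|.$$

*Proof.* Suppose not. Then there is a sequence of solutions, whose index we omit, with
$$t\to0,\qquad0<m:=\|u\|\to0,\qquad\|f_t\|/m\to0.$$
Put $v=u/m$, so that $\min v=0$ and $\max v=1$. By (5), we may assume that $\lambda\to\lambda_\infty$ and $c/m\to b$, with both limits in $[-1,1]$.

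Define a linear elliptic operator on $X_t$ by
$$Lw=\frac{dd^cw\wedge(\omega_t+\omega_u)}{\omega_t^2}.$$
Since $\omega_u^2-\omega_t^2=dd^cu\wedge(\omega_t+\omega_u)$, equation (4) gives
$$Lv=\frac{e^{f_t-\lambda u+c}-1}{m}=b-\lambda_\infty v+o(1)\tag{7}$$
uniformly on $X_t$. In particular $|Lv|\le3$ far enough along the sequence.

**On the necks.** Proposition 1(b) and $\omega_u>0$ give $LP\ge\frac12$. Thus
$$L(8P\pm v)\ge1\quad\text{on }N_t^{r_0}.$$
So $8P\pm v$ has no local maximum there. This includes any remaining node, where we argue in the orbifold chart.

For $r<r_0$ we have $0\le8P\le16r$ on the closure of $N_t^r$. Hence $\pm v\le\max_{\partial N_t^r}(\pm v)+16r$ on $N_t^r$, and so
$$\operatorname{osc}_{M_t^r}v\ge1-32r.\tag{8}$$

**Away from the nodes.** By Lemma 2(ii), the coefficients of $L$ converge smoothly there to those of $\Delta_{\omega_0}$. Since $v$ and $Lv$ are bounded, interior estimates bound $v$ in $W^{2,p}_{\rm loc}$ for every $p<\infty$. A subsequence therefore converges locally uniformly to a function $v_\infty$ on the smooth locus of $X_0$. By (7),
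$$0\le v_\infty\le1,\qquad\Delta_{\omega_0}v_\infty+\lambda_\infty v_\infty=b.\tag{9}$$
By (8) with $r<1/32$, the function $v_\infty$ is not constant.

Equation (9) holds weakly across each node. To see this, multiply a test function in the orbifold chart by a cut-off that vanishes for $|\zeta|\le\rho$ and equals $1$ for $|\zeta|\ge2\rho$. As $v_\infty$ is bounded, the error is $O(\rho^{-2}\cdot\rho^4)$, which tends to $0$.

By elliptic regularity, $v_\infty$ is smooth on $X_0$. But $\lambda_\infty\le1<\lambda_1(\omega_0)$, so (9) and (T2) force $v_\infty$ to be constant. This is a contradiction. ∎

## 4. Existence

Fix $t$ with $|t|<\varepsilon$ and $A\|f_t\|<\varepsilon$. By Proposition 1(a), every small $t$ qualifies. Let $S$ be the set of $\lambda\in[-1,1]$ for which (4) has a solution with $\|u\|<\varepsilon$.

*The set $S$ contains $-1$.* By (T1), there is a solution for $\lambda=-1$ with $\operatorname{osc}u\le2\|f_t\|<\varepsilon$.

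*The set $S$ is closed.* By Proposition 3, the solutions in question satisfy $\|u\|\le A\|f_t\|<\varepsilon$. This bound passes to the limits given by Lemma 2(i).

*The set $S$ is open in $[-1,1]$ at each of its points $\lambda<1$.* At such a point (6) gives $\operatorname{Ric}\omega_u>\lambda\omega_u$. Consider the map
$$u\longmapsto\log(\omega_u^2/\omega_t^2)+\lambda u-f_t$$
from an open subset of $C^{2,\alpha}/\mathbb R$ to $C^\alpha/\mathbb R$. Its derivative $\Delta_{\omega_u}+\lambda$ is invertible by (T2). The implicit function theorem and elliptic regularity give smooth solutions for nearby $\lambda$, still with $\|u\|<\varepsilon$. No uniformity in $t$ is needed in this step.

Hence $\max S=1$. We obtain a KE metric
$$\hat\omega_t=\omega_t+dd^cu_t,\qquad\|u_t\|\le A\|f_t\|\to0.$$
By Lemma 2(ii), $\hat\omega_t\to\omega_0$ smoothly away from the nodes. Since $f_0=0$, we have $\hat\omega_0=\omega_0$.

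## 5. Gromov–Hausdorff convergence

All lengths and volumes now refer to $\hat\omega_t$. Let $d_t$ be the distance on $X_t$, and let $d_t^r$ be the intrinsic distance on the connected manifold $M_t^r$. Fix a small $r$. The estimates below hold for all $t$ sufficiently small in terms of $r$, including $t=0$, with constants independent of $r$ and $t$.

**The necks are shallow.** The volume of $X_t$ is a fixed multiple of its degree in $\mathbb P^n$, so it is independent of $t$. Smooth convergence on $M_0^r$ therefore gives
$$\operatorname{Vol}(N_t^r)\longrightarrow\operatorname{Vol}(N_0^r)\le Cr^2.$$
By (T5), a metric ball contained in $N_t^r$ has radius at most $C\sqrt r$. Thus $M_t^r$ is $C\sqrt r$-dense in $X_t$.

**The necks give only small shortcuts.** In $X_0$, the boundary of each neck is the connected manifold $\{|\zeta|=\sqrt r\}/\pm1$. Its intrinsic diameter is at most $C\sqrt r$. By smooth convergence, the same holds in $X_t$.

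Take a path in $X_t$ with endpoints in $M_t^r$. For each neck in turn, replace the part between the first and last contact with its closure by a shortest path in its boundary. The new path lies in $M_t^r$. Since the number of necks is fixed,
$$d_t\le d_t^r\le d_t+C\sqrt r\quad\text{on }M_t^r.$$

These two facts give
$$d_{GH}\big((X_t,d_t),(M_t^r,d_t^r)\big)\le C\sqrt r.$$
For fixed $r$, the identifications $(M_0^r,d_0^r)\to(M_t^r,d_t^r)$ have bi-Lipschitz constants tending to $1$. Hence
$$\limsup_{t\to0}\,d_{GH}\big((X_t,d_t),(X_0,d_0)\big)\le2C\sqrt r.$$
Letting $r\to0$ completes the proof of the Theorem. ∎

## References

[A1] T. Aubin, *Équations du type Monge–Ampère sur les variétés kählériennes compactes*, Bull. Sci. Math. 102 (1978).

[A2] T. Aubin, *Réduction du cas positif de l'équation de Monge–Ampère sur les variétés kählériennes compactes à la démonstration d'une inégalité*, J. Funct. Anal. 57 (1984).

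[BR] O. Biquard and Y. Rollin, *Smoothing singular constant scalar curvature Kähler surfaces and minimal Lagrangians*, Adv. Math. 285 (2015); arXiv:1211.6957.

[Bl] Z. Błocki, *The Calabi–Yau theorem*, in Lecture Notes in Math. 2038, Springer, 2012.

[Bo] J. Borzellino, *Orbifolds of maximal diameter*, Indiana Univ. Math. J. 42 (1993).

[F] M. Faulk, *On Yau's theorem for effective orbifolds*, Expo. Math. 37 (2019); arXiv:1710.11561.

[KS] A. Kas and M. Schlessinger, *On the versal deformation of a complex space with an isolated singularity*, Math. Ann. 196 (1972).

[LWX] C. Li, X. Wang and C. Xu, *On the proper moduli spaces of smoothable Kähler–Einstein Fano varieties*, Duke Math. J. 168 (2019).

[L] Y.-C. Lu, *Holomorphic mappings of complex manifolds*, J. Differential Geom. 2 (1968).

[OSS] Y. Odaka, C. Spotti and S. Sun, *Compact moduli spaces of del Pezzo surfaces and Kähler–Einstein metrics*, J. Differential Geom. 102 (2016).

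[PT] C.-M. Pan and A. Trusiani, *Kähler–Einstein metrics on families of Fano varieties*, arXiv:2304.08155.

[RZ] X. Rong and Y. Zhang, *Continuity of extremal transitions and flops for Calabi–Yau manifolds*, J. Differential Geom. 89 (2011).

[Sp] C. Spotti, *Deformations of nodal Kähler–Einstein del Pezzo surfaces with discrete automorphism groups*, J. London Math. Soc. 89 (2014); arXiv:1211.5344.

[SSY] C. Spotti, S. Sun and C. Yao, *Existence and deformations of Kähler–Einstein metrics on smoothable $\mathbb Q$-Fano varieties*, Duke Math. J. 165 (2016); arXiv:1411.1725.

[T] G. Tian, *Canonical Metrics in Kähler Geometry*, Birkhäuser, 2000.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
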